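# Gravitational Anomalies and the Spectrum of Lattice Regulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hellerman, Orlando and Watanabe argued that a two-dimensional field theory with $c_L\neq c_R$ has neither a local tensor factorization nor a lattice regulator. Exact factorization has since been ruled out rigorously for holomorphic conformal theories. We prove that an anomalous theory cannot even be approximated by factorized systems: no sequence of translation-invariant spin chains with bounded finite-range interactions reproduces its free energies on long twisted cylinders. The hypotheses involve only the joint spectrum of energy and momentum. We assume nothing about boundaries or clustering, we do not identify any lattice operator with the stress tensor, and the theory need not be conformal. The obstruction is also quantitative. A chain whose twisted free energies show an anomaly must hide thermal modes, with at least the free energy of $|c_L-c_R|$ units of central charge moving at the Lieb–Robinson velocity.

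## 1 Introduction and statement of results

**Factorization, lattices and the anomaly**

Hellerman, Orlando and Watanabe [1] interpret the gravitational anomaly as an obstruction to localizing quantum information. They conclude that an anomalous theory has no local tensor factorization and no lattice regulator. Both arguments pass through a boundary condition and assume a lower bound on boundary entropy.

Following work of Jones, Sopenko and Thorngren [2], Sopenko [3] has proved the first conclusion for holomorphic conformal nets. This does not settle the second. A lattice model factorizes at every value of the cutoff, but the factorization need not survive the continuum limit. A theory without one might still be a limit of systems that have one.

The best result against this possibility is due to Kapustin and Spodyneiko [4]. It assumes thermal clustering and identifies the lattice energy density with $T^{00}$ up to a derivative. The free-fermion theorem of Nielsen and Ninomiya [5], by contrast, needs only the dispersion relation. We prove an interacting theorem that likewise needs only the spectrum.

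**Subtlety 1: Precise meaning of a lattice model**

A *chain* has sites $\mathbb C^d$, $d\ge2$, and a Hermitian two-site interaction $h$. On a ring of $L$ sites its Hamiltonian is $H_L=\sum_x h_{x,x+1}$, and $T$ translates one site to the right. Finite-range models, with any finite cross-section, take this form after sites are grouped.

We shift $h$ so that the ground-state energy density vanishes. We assume $\|h\|\le J$ and put $v_*=2eJ$, which is a Lieb–Robinson velocity (Appendix A). Define

$$\phi(\beta)=\lim_{L\to\infty}\frac1L\log \operatorname{Tr}e^{-\beta H_L},\qquad F(\zeta;a)=\limsup_{n\to\infty}\frac1n\log\left|\operatorname{Tr}T^a e^{-a\zeta H_{na}}\right| . \tag{1}$$

Both depend only on the joint eigenvalues of $H_L$ and $T$. The function $\phi$ is convex, is the same for open chains, and satisfies $0\le\phi\le\log d$.

For a continuum limit we take chains $h_a$ with common $d$ and $J$. The label $a$ runs through any unbounded set of integers, and $1/a$ is the lattice spacing. The couplings may be tuned with $a$. Write $\phi_a$ and $F_a(\zeta)=F(\zeta;a)$ for the functions (1) of $h_a$.

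**Subtlety 2: Precise meaning of regulating a field theory**

Consider a relativistic theory with light speed $v$. Measuring time in units of length, its ground state on a circle of length $\ell$ has Casimir energy $-\pi\mathcal C(\ell)/12\ell$ and momentum $\pm\pi(c_L-c_R)/12\ell$. For a conformal theory $\mathcal C=c_L+c_R$ [6]. In general $\mathcal C$ is real analytic, with a finite infrared limit as $\ell\to\infty$.

The twisted trace in (1) describes a torus with short cycle $(1,v\zeta)$, of length $\ell=\sqrt{1+v^2\zeta^2}$. Adding $a$ sites advances the long direction by $v\zeta/\ell$ across this cycle and by $1/\ell$ along it. Field theory therefore predicts that the trace is multiplied by $e^{\Psi}$, where

$$\Psi(\zeta)=\frac{\pi}{12}\,\frac{\mathcal C\big(\sqrt{1+v^2\zeta^2}\big)\,v\zeta+i(c_L-c_R)}{1+v^2\zeta^2}. \tag{2}$$

We say that the chains *regulate* the theory if three conditions hold.

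- **(E)** There is a constant $\Gamma$ with $\beta\phi_a(\beta)\le\Gamma$ for all $a$ and $\beta$.
- **(T)** For each $x>0$, $\;a\phi_a(ax)\to\pi\mathcal C(vx)/12vx$.
- **(S)** $F_a\to\operatorname{Re}\Psi$ pointwise on a connected open set $\Omega\subset\{\operatorname{Re}\zeta>0\}$ that contains the positive real axis and on which $\Psi$ is holomorphic.

Condition (E) says that the thermal free energy is at most quadratic in temperature. No rate of convergence is required, and no phase of a partition function is compared. The anomaly enters $\operatorname{Re}\Psi$ because $\zeta$ is complex. If lattice translation acts as an internal symmetry at long distances, one restricts to values of $a$ for which this action is trivial.

Formula (2) is the only input from field theory, and it serves as a definition. Everything deduced from it below is proved.

**Statement of results and logical flow of the proof**

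**Statement 1.** *If a sequence of chains regulates a two-dimensional field theory, conformal or not, then $c_L=c_R$.*

The second result drops (E) and (T), and allows modes with different velocities.

**Statement 2.** *Suppose that a single chain satisfies (S), along some sequence $a\to\infty$, with*

$$\Psi(\zeta)=\frac{\pi}{12}\sum_{j=1}^N\frac{c_j}{|v_j|\zeta+i\operatorname{sgn}v_j},\qquad c_j\in\mathbb R,\quad v_j\in\mathbb R\setminus\{0\}. \tag{3}$$

*Put $c_R=\sum_{v_j>0}c_j$ and $c_L=\sum_{v_j<0}c_j$. Then*

$$|c_L-c_R|\le v_*\Big(\frac{12}{\pi}\limsup_{\beta\to\infty}\beta\phi(\beta)-\sum_j\frac{c_j}{|v_j|}\Big). \tag{4}$$

*In particular, $c_L=c_R$ if these modes account for the low-temperature free energy.*

The proof has four steps.

- **Step 1.** The twisted transfer operator is the time-one element of a semigroup. Its eigenvalues therefore have preferred logarithms $\Phi$, which we call exponents.
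- **Step 2.** Locality confines the exponents to a cone.
- **Step 3.** Locality and (E) forbid a pole of $\Phi/\zeta$ at $\zeta=0$.
- **Step 4.** Condition (S) produces a branch of exponents converging to $\Psi+i\theta$, for one real constant $\theta$.

These determine $\theta$ twice:

$$\boxed{\text{cone at }\zeta\to\infty}\Rightarrow\theta=0,\qquad\qquad \boxed{\text{no pole at }\zeta\to0}\Rightarrow\theta=-\tfrac{\pi}{12}(c_L-c_R).$$

**Outline of the paper**

Sections 2–5 carry out the four steps in order. Section 6 discusses the physical meaning, and Section 7 the related work. Appendix A records the standard results that we use.

## 2 A twisted chain is one system with a time delay

Fix a chain and $a\ge2$, and write $z=a\zeta$.

**Statement 3.** *To each $z\in\mathbb C$ belongs a set of complex exponents $\Phi$, finite in every half-plane $\operatorname{Re}\Phi>\rho$, with the following properties.*

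*(a) $F(\zeta;a)=\sup\operatorname{Re}\Phi$, and this is subharmonic in $\zeta$.*

*(b) Suppose no exponent at $z_0$ has real part $\rho$. Then near $z_0$ the exponents with $\operatorname{Re}\Phi>\rho$ are the eigenvalues of a matrix $\mathcal G(z)$ that is holomorphic in $z$.*

**Blocks and words**

Group the sites into blocks of $a$, each with Hilbert space $\mathcal H$. Let $K$ be the sum of the bonds inside a block. Write the bond between consecutive blocks as a finite sum $\sum_\alpha A_\alpha\otimes B_\alpha$. Here $A_\alpha$ is Hermitian and acts on the last site of a block, and $B_\alpha$ is Hermitian and acts on the first site of the next.

We can arrange $\|A_\alpha\|\le1$ and $\sum_\alpha\|B_\alpha\|\le b$, with $b$ depending only on $d$ and $J$. As operators on a single block, the $A$'s commute with the $B$'s.

A *word* $\mathbf w$ in an interval is a finite list of letters $(\alpha_i,t_i)$, with $t_1<\dots<t_k$ in that interval. Put $|\mathbf w|=k$ and $b(\mathbf w)=\prod_i\|B_{\alpha_i}\|$. The symbol $\int d\mathbf w$ sums over $k$ and the labels and integrates over the times. For words in $[0,1]$,

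$$\int x^{|\mathbf w|}\,b(\mathbf w)\,d\mathbf w\le e^{bx}. \tag{5}$$

For words $\mathbf u,\mathbf w$ in $[0,s]$, let $M_s(\mathbf u,\mathbf w)$ be the following chronological product on $\mathcal H$, with later times on the left. It contains $-zA_\alpha$ at each letter of $\mathbf u$ and $B_\alpha$ at each letter of $\mathbf w$. Across each gap of length $\Delta t$ it contains $e^{-z\Delta t K}$.

**The semigroup**

Let $\mathcal F$ be the space of square-integrable $\mathcal H$-valued functions of a word in $[0,1]$. For $0\le s\le1$ define

$$(\mathcal S_s\psi)(\mathbf u)=\int_{[0,s]}d\mathbf w\;M_s(\mathbf u_>-1+s,\ \mathbf w)\;\psi\big(\mathbf w\cup(\mathbf u_<+s)\big). \tag{6}$$

Here $\mathbf u_<$ and $\mathbf u_>$ are the parts of $\mathbf u$ before and after $1-s$, and adding a number to a word shifts its times.

Equation (6) describes one block moving along a worldline. The block emits letters through $-zA_\alpha$ and reabsorbs each one through $B_\alpha$ a unit of time later. The argument of $\psi$ lists the letters still pending.

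We have $\|M_s(\mathbf u,\mathbf w)\|\le e^{|z|\|K\|}|z|^{|\mathbf u|}b(\mathbf w)$, so the kernel $M_s$ is Hilbert–Schmidt. The operator $\mathcal S_s$ is the tensor product of this kernel with a unitary shift of the remaining letters. It is therefore bounded and entire in $z$, and $\mathcal S=\mathcal S_1$ is Hilbert–Schmidt.

Splitting the chronological product gives $\mathcal S_s\mathcal S_{s'}=\mathcal S_{s+s'}$ for $s+s'\le1$. So $\mathcal S_s$ extends to a semigroup for all $s\ge0$. As $s\to0$, the terms with an emission or absorption have norm $O(\sqrt s)$, and the remaining term tends strongly to the identity. The semigroup is thus strongly continuous.

**Proof of Statement 3**

The Dyson expansion in the $n$ bonds between blocks reads

$$e^{-zH_{na}}=\int\prod_j d\mathbf w_j\ \bigotimes_{j}M_1(\mathbf w_j,\mathbf w_{j-1}),\qquad j\in\mathbb Z/n .$$

Since $\operatorname{Tr}[T^a(X_1\otimes\dots\otimes X_n)]=\operatorname{tr}(X_n\cdots X_1)$, we obtain

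$$\operatorname{Tr}T^ae^{-zH_{na}}=\operatorname{Tr}\mathcal S^n=\sum_j\lambda_j^n\qquad(n\ge2), \tag{7}$$

where the $\lambda_j$ are the eigenvalues of $\mathcal S$, with algebraic multiplicity. The generating function of these power sums has a pole at each $1/\lambda_j$. Hence $F$ is the logarithm of the spectral radius of $\mathcal S$, and it is subharmonic by (A1).

The spectral subspace of $\mathcal S$ for $|\lambda|>e^\rho$ is finite-dimensional and invariant under $\mathcal S_s$. On it $\mathcal S_s=e^{s\mathcal G}$ for a matrix $\mathcal G$. We define the exponents to be the eigenvalues of these matrices. The numbers $e^\Phi$ are then the nonzero $\lambda_j$, which proves (a).

In the situation of (b), the spectral projection is holomorphic near $z_0$, so its ranges can be identified holomorphically. For small $\sigma>0$,

$$\mathcal G=(\mathcal S_\sigma-1)\Big(\int_0^\sigma\mathcal S_s\,ds\Big)^{-1}$$

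on this range, and the right side is holomorphic. ∎

Each exponent has an eigenvector, with $\mathcal S_s\psi=e^{s\Phi}\psi$ for all $s$. From $\psi=e^{-\Phi}\mathcal S\psi$ we may take $\psi$ continuous in the times of the word, with

$$\|\psi(\mathbf w)\|\le\text{const}\cdot|z|^{|\mathbf w|}. \tag{8}$$

## 3 Locality confines the exponents to a cone

**Statement 4.** *Let $z=a\zeta\ne0$, $\beta=\operatorname{Re}z\ge0$ and $\kappa>0$. If an exponent satisfies $\operatorname{Re}\Phi>a[\phi(\beta)+\log(v_*\kappa)]$, then*

$$\operatorname{Re}\Phi+\kappa\,\big|\operatorname{Im}(\Phi/\zeta)\big|\le a\,\phi(\beta). \tag{9}$$

We will attach a probe to the end of a long worldline and translate it in real time. The amplitude changes at a rate fixed by $\Phi$, but it cannot exceed the ordinary partition function.

**Probes**

Let $\psi$ be an eigenvector for $\Phi$. Choose a word $\mathbf w^*=((\alpha_i,t_i))_{i\le k}$ with $0<t_i<1$, and a vector $\chi\in\mathcal H$, such that $\langle\chi,\psi(\mathbf w^*)\rangle\ne0$. Let $H^{(n)}$ be the Hamiltonian of the open chain of $n\ge3$ blocks.

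A *probe* $\mathcal D=(D,O_1,\dots,O_k)$ consists of a map $D:\mathcal H^{\otimes(n+1)}\to\mathcal H^{\otimes n}$ and operators $O_i$ on $\mathcal H^{\otimes n}$. For small $s\ge0$, let $U_s(\mathbf w)$ be the chronological product over $[0,1]$ built as follows:

- evolve with $zH^{(n+1)}$ until time $s$, apply $D$, and then evolve with $zH^{(n)}$;
- insert $O_i$ at time $s+t_i$;
- insert $B_\alpha$ on the first block at each letter of $\mathbf w$.

Let $\iota(\xi):\mathcal H^{\otimes n}\to\mathcal H^{\otimes(n+1)}$ be the map $\eta\mapsto\xi\otimes\eta$, and define

$$\omega_s(\mathcal D)=\int d\mathbf w\;\operatorname{Tr}\big[U_s(\mathbf w)\,\iota(\psi(\mathbf w))\big],\qquad\omega=\omega_0 .$$

Hölder's inequality, together with (5) and (8), gives

$$|\omega(\mathcal D)|\le\text{const}\cdot\|D\|\prod_i\|O_i\|\;\operatorname{Tr}e^{-\beta H^{(n)}}, \tag{10}$$

with a constant independent of $n$.

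**Translation in Euclidean time**

Call a probe *detached* if all its members act as the identity on the first block. We claim that for a detached probe

$$\omega_s(\mathcal D)=e^{s\Phi}\,\omega(\mathcal D). \tag{11}$$

By linearity we may take every member to be a tensor product over blocks. Expand in the bonds between blocks and use

$$\operatorname{Tr}\big[(X_1\otimes\dots\otimes X_n\otimes\langle\chi'|X_{n+1})\,\iota(\xi)\big]=\langle\chi',X_{n+1}\cdots X_1\xi\rangle .$$

This places block $j$ at time $t$ at the point $j-1+t$ of a single worldline of length $n+s$. The bonds become the delayed emissions and absorptions of Section 2, with $\psi$ as the initial state.

All factors of the probe lie at worldline times later than $s$, and they depend on $s$ only through a common translation. The initial stretch $[0,s]$ replaces $\psi$ by $\mathcal S_s\psi=e^{s\Phi}\psi$. What remains is the amplitude for $s=0$, which proves (11).

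Now differentiate (11) at $s=0$. The members of a detached probe commute with the inserted $B_\alpha$. The integrand is therefore Lipschitz in $s$, with an integrable constant by (8), and it is differentiable at $0$ for almost every $\mathbf w$. We find

$$z\,\omega(\delta\mathcal D)=\Phi\,\omega(\mathcal D). \tag{12}$$

Here $\omega(\delta\mathcal D)$ is the sum of $k+1$ terms. In each, one member is replaced: $O_i$ by $[H^{(n)},O_i]$, or $D$ by $H^{(n)}D-DH^{(n+1)}$.

**Translation in real time**

Take the probe with $D=1\otimes\dots\otimes1\otimes\langle\chi|$ and $O_i=-zA_{\alpha_i}$ on block $n$. The worldline description gives

$$\omega(\mathcal D)=\langle\chi,(\mathcal S^n\psi)(\mathbf w^*)\rangle=e^{n\Phi}\langle\chi,\psi(\mathbf w^*)\rangle. \tag{13}$$

Let $\tilde H^{(n)}$ be $H^{(n)}$ without the terms touching the first block. Put

$$O_i(\tau)=e^{i\tau\tilde H^{(n)}}O_ie^{-i\tau\tilde H^{(n)}},\qquad D(\tau)=e^{i\tau\tilde H^{(n)}}De^{-i\tau\tilde H^{(n+1)}} .$$

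The evolved probe is detached, and its members have unchanged norms. By (12), the amplitude $G(\tau)=\omega(\mathcal D(\tau))$ obeys

$$G'(\tau)=i(\Phi/z)\,G(\tau)+R(\tau).$$

Each of the $k+1$ terms of $R$ contains the commutator of one evolved member with the bond between blocks 1 and 2.

That bond is separated from block $n$ by $r=(n-2)a$ bonds, so the Lieb–Robinson bound (A0) applies to each commutator. For $D$, apply it on the direct sum of the two chains, whose last factor is $\mathcal H\oplus\mathcal H^{\otimes2}$. For $|\tau|\le\kappa na$, the bound supplies a factor

$$(v_*\kappa na/r)^r\le\text{const}\cdot(v_*\kappa)^{na}.$$

Together with (10) this gives, as $n\to\infty$,

$$|G(\tau)|\le e^{na\phi(\beta)+o(n)},\qquad|R(\tau)|\le e^{na[\phi(\beta)+\log(v_*\kappa)]+o(n)} .$$

By (13) and the hypothesis on $\Phi$, the remainder $R$ is exponentially smaller than $G(0)$.

Choose $\tau=\pm\kappa na$, with the sign for which $|e^{-i\Phi\tau/z}|\le1$. Integrating the differential equation gives

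$$|e^{-i\Phi\tau/z}G(\tau)|\ge|G(0)|-|\tau|\max|R|\ge\tfrac12|G(0)|$$

for large $n$. Taking logarithms and dividing by $n$ yields (9). ∎

## 4 The exponents have no pole at zero delay

### 4.1 Short real delays give unitary evolution

**Statement 5.** *For each $\rho>0$ there is $\epsilon>0$ such that the following holds for all large $a$. If $\zeta=iy$ with $0<|y|\le\epsilon$, every exponent with $\operatorname{Re}\Phi\ge-\rho a$ satisfies*

$$|\operatorname{Re}\Phi|\le|y|\,e^{-a}.$$

*Both $\epsilon$ and the threshold for $a$ depend only on $\rho$, $d$ and $J$.*

Put $t=ay$, $V=e^{-itK}$ and $O[\sigma]=e^{i\sigma tK}Oe^{-i\sigma tK}$. The two ends of a block are $a-1$ bonds apart. By (A0), for $|\sigma-\sigma'|\le2$,

$$\big\|[A_\alpha[\sigma],B_{\alpha'}[\sigma']]\big\|\le\eta\,\|B_{\alpha'}\|,\qquad\eta=2(4v_*|y|)^{a-1}. \tag{14}$$

Let $\mathbf A(\mathbf u)$ be the ordered product of $-itA_\alpha[\sigma-1]$ over the letters $(\alpha,\sigma)$ of $\mathbf u$. Let $\mathbf B(\mathbf w)$ be the ordered product of $B_\alpha[\sigma]$ over the letters of $\mathbf w$. Moving every $A$ in $M_1$ to the left of every $B$ gives

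$$\|M_1(\mathbf u,\mathbf w)-\mathbf A(\mathbf u)V\mathbf B(\mathbf w)\|\le\eta\,|\mathbf u|\,|\mathbf w|\,|t|^{|\mathbf u|}\,b(\mathbf w).$$

By (8) we may normalize the eigenvector so that $\sup_{\mathbf w}\|\psi(\mathbf w)\|(2|t|)^{-|\mathbf w|}=1$. Put

$$\lambda=e^\Phi,\qquad\xi=\int\mathbf B(\mathbf w)\psi(\mathbf w)\,d\mathbf w .$$

Then $\|\xi\|\le e^{2b|t|}$. Using (5) and $k\le2^k$, the eigenvalue equation gives

$$\|\lambda\psi(\mathbf u)-\mathbf A(\mathbf u)V\xi\|\le\eta\,e^{4b|t|}\,(2|t|)^{|\mathbf u|}. \tag{15}$$

Dividing (15) by $(2|t|)^{|\mathbf u|}$ and taking the supremum shows that $|\lambda|\le\|\xi\|+\eta e^{4b|t|}$. Applying $\mathbf B(\mathbf u)$ and integrating shows that

$$\|\lambda\xi-XV\xi\|\le\eta\,e^{6b|t|},\qquad X=\int\mathbf B(\mathbf u)\mathbf A(\mathbf u)\,d\mathbf u .$$

Let $X_0$ be the time-ordered exponential, over $\sigma\in[0,1]$, of

$$-\tfrac{it}{2}\sum_\alpha\{B_\alpha[\sigma],A_\alpha[\sigma-1]\}.$$

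This generator is anti-Hermitian, so $X_0$ is unitary. The terms of order $k$ in $X$ and $X_0$ differ by at most $k^2\le4^k$ exchanges of an $A$ with a $B$. Hence $\|X-X_0\|\le\eta e^{4b|t|}$.

With $\eta'=2\eta e^{6b|t|}$, unitarity of $X_0V$ now gives

$$\big||\lambda|-1\big|\,\|\xi\|\le\eta',\qquad\|\xi\|\ge|\lambda|-\eta' .$$

For small $\epsilon$ and large $a$, (14) implies $\eta'\le|y|e^{-(\rho+2)a}$. If $|\lambda|\ge e^{-\rho a}$, it follows that $\big||\lambda|-1\big|\le2|y|e^{-2a}$, which proves the claim. ∎

### 4.2 The entropy bound extends this to a half-disk

**Statement 6.** *Assume (E). There are $\kappa_0,\epsilon>0$ such that the following holds for all large $a$. If $|\zeta|<\epsilon$ and $\operatorname{Re}\zeta>0$, every exponent of $h_a$ with $\operatorname{Re}\Phi>-3a\log d$ satisfies*

$$\operatorname{Re}\Phi+\kappa_0|\operatorname{Im}(\Phi/\zeta)|\le\Gamma\operatorname{Re}\frac{2\zeta}{\zeta^2+\epsilon^2}+(\epsilon+\kappa_0)e^{-a}. \tag{16}$$

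Put $\Lambda=a\log d$ and $\kappa_0=1/(2v_*d^4)$. Take $\epsilon$ from Statement 5 with $\rho=3\log d$. Write $g$ for the left side of (16).

Statement 4, with $\kappa=2\kappa_0$, applies to every exponent with $\operatorname{Re}\Phi>-3\Lambda$. It gives

$$g\le\min(\Lambda,\ \Gamma/\operatorname{Re}\zeta),\qquad g\le\tfrac12(\operatorname{Re}\Phi+\Lambda). \tag{17}$$

Let $Y_a(\zeta)$ be the maximum of $0$ and the values of $g$ at these exponents.

By (17), exponents with $-3\Lambda<\operatorname{Re}\Phi<-\Lambda$ do not contribute. Near any nonzero point of the closed right half-plane, we can therefore apply Statement 3(b) with a cutoff in this range. Locally, $Y_a$ is then the maximum of $0$ and the logarithms of the spectral radii of the two matrices

$$\exp\big[(1\pm i\kappa_0/\zeta)\,\mathcal G\big].$$

So $Y_a$ is continuous away from $0$ and subharmonic in the open half-plane. It is also bounded above by $\Lambda$.

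On the diameter $\zeta=iy$ of the half-disk we have $|\operatorname{Im}(\Phi/\zeta)|=|\operatorname{Re}\Phi|/|y|$. Statement 5 then gives $Y_a\le(\epsilon+\kappa_0)e^{-a}$.

On the semicircle we have $\epsilon^2=\zeta\bar\zeta$, so

$$Y_a\le\frac{\Gamma}{\operatorname{Re}\zeta}=\Gamma\operatorname{Re}\frac{2\zeta}{\zeta^2+\epsilon^2}.$$

The last expression is harmonic and nonnegative in the right half-plane. The maximum principle (A3), with exceptional points $0$ and $\pm i\epsilon$, gives (16). ∎

## 5 The anomaly obstructs lattice regularization

In this section $\Psi$ may be any holomorphic function on $\Omega$ with a finite limit $\Psi(0)$ along the positive real axis.

### 5.1 One branch dominates at all temperatures

Condition (S) controls only real parts, and different exponents might dominate at different $\zeta$. We show that one branch can be followed throughout.

**Statement 7.** *Assume (E) and (S). There are a real $\theta$ and a subsequence of $a$ such that, for almost every $\zeta\in\Omega$, some exponents $\Phi_a(\zeta)$ converge to $\Psi(\zeta)+i\theta$.*

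By (1) and (E), $F_a\le\Gamma/\operatorname{Re}\zeta$. The functions $F_a-\operatorname{Re}\Psi$ are subharmonic, so Hartogs' lemma (A2) gives

$$F_a\le\operatorname{Re}\Psi+o(1)\quad\text{uniformly on compact subsets of }\Omega. \tag{18}$$

At $\zeta=1$, choose exponents with real part $F_a(1)$. Statement 4 with $\kappa=1/(2v_*)$ bounds their imaginary parts for large $a$. A subsequence therefore converges to $\Psi(1)+i\theta$ for some real $\theta$.

Consider the entire function

$$f(w)=\int_1^2e^{sw}\,ds=\frac{e^{2w}-e^w}{w}.$$

It satisfies $|f(w)|\le\max(e^{\operatorname{Re}w},e^{2\operatorname{Re}w})$, and $|f(iy)|=|2\sin(y/2)/y|$. Consequently,

$$\limsup\operatorname{Re}w_m\le0\ \text{ and }\ |f(w_m)|\to1\quad\Longrightarrow\quad w_m\to0. \tag{19}$$

Define

$$u_a(\zeta)=\max\Big(-1,\ \sup_\Phi\log\big|f(\Phi-\Psi(\zeta)-i\theta)\big|\Big).$$

Exponents with $\operatorname{Re}\Phi<\operatorname{Re}\Psi-1$ do not contribute. Statement 3(b) and (A1) therefore show that $u_a$ is subharmonic.

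By (18), $u_a\le o(1)$ on compact sets, while $u_a(1)\to0$ by our choice of $\theta$. By (A2), a subsequence converges in $L^1_{\rm loc}$ to a subharmonic $u\le0$ with $u(1)\ge0$. Since $\Omega$ is connected, $u\equiv0$.

Along a further subsequence $u_a\to0$ almost everywhere. At every such point, (18) and (19) supply the required exponents. ∎

### 5.2 The no-go theorem

**Statement 8.** *Assume (E) and (S), and put $\varphi(x)=\limsup_a a\phi_a(ax)$. For every $x>0$,*

$$\big|\operatorname{Im}\Psi(x)-\operatorname{Im}\Psi(0)\big|\le v_*\,x\,\big[\varphi(x)-\operatorname{Re}\Psi(x)\big]. \tag{20}$$

Take the exponents from Statement 7. At a fixed $\zeta$ they are bounded, and $\phi_a(a\operatorname{Re}\zeta)\to0$ by (E). For large $a$, Statement 4 therefore applies with any fixed $\kappa<1/v_*$. Statement 6 also applies if $|\zeta|<\epsilon$.

Passing to the limit, for almost every $\zeta\in\Omega$ we obtain

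$$\operatorname{Re}\Psi+\frac1{v_*}\Big|\operatorname{Im}\frac{\Psi+i\theta}{\zeta}\Big|\le\varphi(\operatorname{Re}\zeta), \tag{21}$$

$$\operatorname{Re}\Psi+\kappa_0\Big|\operatorname{Im}\frac{\Psi+i\theta}{\zeta}\Big|\le\Gamma\operatorname{Re}\frac{2\zeta}{\zeta^2+\epsilon^2}\qquad(|\zeta|<\epsilon). \tag{22}$$

The function $\varphi$ is finite and convex, hence continuous. Both inequalities therefore hold at every point, in particular on the real axis.

Multiply (22) by $\zeta=x$ and let $x\downarrow0$. This gives $\theta=-\operatorname{Im}\Psi(0)$. Substituting into (21) gives (20). ∎

**Proof of Statement 1.** By (2), the left side of (20) tends to $\frac\pi{12}|c_L-c_R|$ as $x\to\infty$. By (T), the right side equals

$$\frac{\pi v_*}{12v}\Big[\mathcal C(vx)-\frac{v^2x^2}{1+v^2x^2}\,\mathcal C\big(\sqrt{1+v^2x^2}\big)\Big].$$

This tends to zero because $\mathcal C$ has a finite infrared limit. ∎

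**Proof of Statement 2.** Let $\gamma=\limsup_{\beta\to\infty}\beta\phi(\beta)$. If $\gamma=\infty$ there is nothing to prove. Otherwise (E) holds, because $\phi\le\log d$, and $x\varphi(x)\le\gamma$. From (3),

$$\Psi(0)=\tfrac{i\pi}{12}(c_L-c_R),\qquad \lim_{x\to\infty}x\Psi(x)=\tfrac\pi{12}\sum_j c_j/|v_j| .$$

Letting $x\to\infty$ in (20) gives (4). ∎

## 6 Physical meaning of the obstruction

The remarks in this section are not used in the proofs.

**Two incompatible normalizations**

The numbers $-\Phi/z$ act as energy levels of a ring of $a$ sites that is closed with an imaginary time delay $z$. Step 3 says that these levels stay finite, in scaling units, as the delay is removed. Step 2 says that they cannot acquire the imaginary part that a net energy flow would give them in the thermal regime $z\gg a$. An anomalous theory can meet either requirement by a choice of $\theta$, but it cannot meet both.

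**Example: Free fermions**

For a dispersion $\varepsilon(k)$, the fermionic twisted trace is $\prod_k(1+e^{-ika-z\varepsilon(k)})$, up to the ground-state energy. Choose $a$ so that $e^{ik_ja}\to1$ at each simple zero $k_j$. Each zero then contributes a term of (3), with $c_j=1$ and $v_j=\varepsilon'(k_j)$. The equality $c_L=c_R$ becomes the count of zeros in [5]. In the interacting theorem, poles of $\Psi$ play the role of these zeros.

Locality is essential. Take $\varepsilon(k)=k$ on $(-\pi,\pi)$, which requires hopping that decays as $1/r$ [7]. The growth rate per block is

$$\frac1\pi\int_0^{\pi a}\log\big|1+e^{-u(\zeta+i)}\big|\,du\ \longrightarrow\ \operatorname{Re}\frac{\pi}{12(\zeta+i)},$$

and $\beta\phi(\beta)$ increases to $\pi/12$. So this nonlocal model satisfies (E), (T) and (S) with $(c_L,c_R)=(0,1)$.

**The cost of spectators**

Reference [1] notes that an anomalous theory can be localized by adding spectator degrees of freedom. Inequality (4) gives a minimum cost for this on a lattice. Spectators may be invisible in the twisted free energy, but they must then appear in the ordinary one. Their contribution is at least that of central charge $|c_L-c_R|$ moving at speed $v_*$.

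## 7 Related work

**Earlier no-go theorems**

Statement 1 establishes the generalized Nielsen–Ninomiya theorem of [1] for translation-invariant chains, without its hypothesis on boundary entropy. Statement 2 adds a quantitative bound.

Kapustin and Spodyneiko [4] show that the equilibrium energy current vanishes, and they infer $c_L=c_R$ by matching lattice and continuum operators. Step 2 can be viewed as a counterpart of their result for individual eigenvalues of a twisted transfer operator. Steps 3 and 4 replace the matching of operators.

The results of [2, 3] concern exact bounded-spread isomorphisms with product algebras, whose sites are infinite-dimensional. They do not address scaling limits. Our theorem and theirs do not contain one another. Interacting no-go theorems for anomalous internal symmetries [8] require such a symmetry, and we require none.

**Origins of the methods**

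Quantum transfer matrices go back to Suzuki [9]. The correspondence between delayed feedback and a chain of copies is due to Grimsmo, and the description by pending excitations appears in work of Pichler and Zoller [10]. We use this correspondence in the reverse direction.

Energy-twisted boundary conditions were studied in [11], and translation twists as probes of $c_L-c_R$ in [12]. The link between thermal response and global gravitational anomalies appears in [13]. Statement 5 is in the spirit of space-time duality for circuits [14]. Statement 7 adapts the classical argument that a peripheral spectrum is constant when the spectral radius attains a maximum [15].

## 8 Conclusions

Translation-invariant spin chains with bounded interactions cannot reproduce the cylinder free energies of a gravitationally anomalous theory. The obstruction therefore applies to approximation by factorized systems, even when only spectra are compared, and (20) measures it at every scale.

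**Future directions**

Two cases remain open. First, our definition takes the long direction to infinity before the continuum limit. We have not shown that convergence of finite-size spectra on tori of fixed shape is enough. Second, we require finite-dimensional sites and uniformly bounded couplings. Models with unbounded site Hamiltonians, such as rotors, would need a replacement for the bound $\phi\le\log d$ in Section 4.2.

## Appendix A Standard results used in the proof

**(A0) Lieb–Robinson bound [16].** Let $O$ and $O'$ lie on opposite sides of $r\ge1$ consecutive bonds of an open chain, each bond of norm at most $J$. Then

$$\|[O(t),O']\|\le2\|O\|\|O'\|\frac{(2J|t|)^r}{r!}\le2\|O\|\|O'\|\Big(\frac{v_*|t|}{r}\Big)^r .$$

To see this, let $C_m(t)$ be the supremum of $\|[O(t),O']\|$ over unit-norm $O'$ supported beyond the $m$-th bond. Let $C_0$ be the supremum over all unit-norm $O'$, so that $C_0\le2\|O\|$. Duhamel's formula for the $m$-th bond gives $C_m(t)\le2J\big|\int_0^tC_{m-1}\big|$. Iterating proves the bound.

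**(A1) Vesentini's theorem [15].** The logarithm of the spectral radius of a holomorphic family of bounded operators is subharmonic.

**(A2) Hartogs' lemma and compactness [17].** Let $u_m$ be subharmonic on a connected open set and locally uniformly bounded above.

- If $\limsup u_m\le0$ pointwise, then $u_m\le o(1)$ uniformly on compact sets.
- Unless $u_m\to-\infty$ locally uniformly, a subsequence converges in $L^1_{\rm loc}$ to a subharmonic $u$. Along it, $\limsup u_m\le u$ at every point.

**(A3) Extended maximum principle [18].** Let $u$ be subharmonic and bounded above on a bounded plane domain. If $\limsup u\le0$ at all but finitely many boundary points, then $u\le0$.

We also use Hölder's inequality for Schatten norms, and Lidskii's theorem that the trace of a trace-class operator is the sum of its eigenvalues [19].
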